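\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Env}{\mathcal E}
\newcommand{\JE}{\mathcal J}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\textbf{Beyond Top Trading Cycles in Large Markets:\\ Efficiency and Strategy-Proofness with\\ Vanishing Justified Envy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In large random markets, Top Trading Cycles (TTC) creates about as much justified envy as Random Serial Dictatorship (RSD), which ignores priorities. Che and Tercieux (2026) suggest that Pareto efficiency and strategy-proofness may force this outcome, and ask whether any mechanism with both properties does significantly better. We show that one does when schools have many seats. For markets with $m$ schools, uniformly random preferences and polynomially many seats per school, we construct a deterministic mechanism that is Pareto efficient and strategy-proof at every profile. The share of envy that is justified tends to zero under this mechanism. In the same markets it equals one half under RSD and tends to one half under TTC.
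\end{abstract}

\section{Introduction}

A school district would like its assignment to be Pareto efficient, its students to have no reason to misreport, and its priorities to be respected. Priorities are violated when there is \emph{justified envy}: a student prefers another's school and has the higher priority there. No mechanism is both efficient and free of justified envy (Roth, 1982; Abdulkadiro\u{g}lu and S\"onmez, 2003). A district that insists on efficiency and strategy-proofness therefore needs to know how much justified envy it must accept.

The known answers are discouraging. With one seat per school, no efficient and strategy-proof mechanism improves on Top Trading Cycles (TTC) at every profile, in the sense of set inclusion of blocking pairs (Abdulkadiro\u{g}lu et al., 2020). Yet Che and Tercieux (2026) prove that in a large uniform random market half of all envy under TTC is justified, just as under Random Serial Dictatorship (RSD). Their simulations point to the same pattern with several seats per school. They suggest that the cause may lie in efficiency and strategy-proofness themselves. They leave open whether some mechanism with both properties has significantly less justified envy than RSD.

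We answer this question affirmatively in the many-to-one version of their model. There are $m$ schools with $q$ seats each and $mq$ students with independent, uniformly random preferences. For a sufficiently large constant $C$ and all $q\ge m^C$, we construct a deterministic mechanism that is exactly efficient and exactly strategy-proof. For every priority profile, its expected number of justified-envy incidences is a vanishing fraction of that of RSD as $m\to\infty$. The fraction can be made smaller than any fixed power of $1/m$. We also show that with random priorities TTC remains no better than RSD for $m^3\le q\le\exp(m^{1/4})$. In these markets, then, the irrelevance of priorities cannot be blamed on efficiency and strategy-proofness. Our construction needs large capacities, and it does not settle the single-seat case.

The difficulty is easy to describe. To respect priorities, each overdemanded school should turn away its own low-priority applicants. Strategy-proofness forbids a student's rejection from depending on her second choice. Some students rejected by $a$ will then go to $b$, while some rejected by $b$ go to $a$, and they would like to swap. Standard mechanisms avoid this by offering nested sets of schools: a student who is denied one school is also denied every school that filled earlier, whatever her priority there.

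Our mechanism uses a modular sum of the reports instead. Whether a student is rejected depends only on the other students' reports. At every profile, however, the rejected students turn out to have second choices that point in a common direction, so they cannot trade. Two further steps make this device into a mechanism. The first shows that the necessary rejections can be split into acyclic patterns, each of which clears the market. The second fills every school exactly at every profile, including profiles far from the uniform distribution, without creating an incentive to misreport.

The paper relates to three lines of work. The first seeks efficient and strategy-proof mechanisms with less justified envy. Morrill (2015) and Hakimov and Kesten (2018) modify TTC for schools with several seats, and Hamdan (2026) finds the best serial dictatorship. Che and Tercieux (2019) reconcile efficiency, stability and incentives in large markets by relaxing all three. We keep efficiency and strategy-proofness exact.

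The second line finds that such mechanisms are alike. With unit capacities, the efficient and group strategy-proof mechanisms are the trading cycles mechanisms (P\'apai, 2000; Pycia and \"Unver, 2017), and their symmetrizations coincide with RSD (Bade, 2020). Liu and Pycia (2012) obtain a large-market equivalence for mechanisms in which no small group can much affect everyone else. Leshno and Lo (2021) describe the budget sets of TTC in a continuum economy. Basteck and Ehlers (2025) show that efficiency, strategy-proofness and equal treatment do not characterize RSD among random mechanisms. Our mechanism is deterministic, and it escapes the equivalence results because a single report can change many other students' assignments.

The third line supplies techniques. The modular sum is the classical strategy for hat-guessing puzzles. Aggarwal et al.\ (2005) use hat puzzles to derandomize auctions, and Walsh (2023) uses modular sums of reports in place of lotteries. Choosing agents independently of their own messages is the subject of impartial selection (Holzman and Moulin, 2013). Setting aside a small structure to complete an approximate solution is in the spirit of the absorbing method (R\"odl, Ruci\'nski and Szemer\'edi, 2006). We know of no earlier use of these ideas to obtain Pareto efficiency in assignment.

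Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the model. Section~\ref{sec:flows} states the decomposition into acyclic patterns. Section~\ref{sec:main} presents the main theorem, and Section~\ref{sec:discussion} discusses its scope. The proofs are in the Appendix.

\section{Example}\label{sec:example}

There are four schools with $q$ seats each. Schools $a$ and $b$ are each the first choice of $q+2k$ students, and schools $y$ and $z$ are each the first choice of $q-2k$ students, where $k$ is much smaller than $q$. Let $G_a$ be the $6k$ students with the lowest priority at $a$ among those who rank it first, and define $G_b$ likewise. Suppose that within each pool the three possible second choices are equally common.

We would like to reject only pool members and give each her second choice. If we picked them blindly, some would move from $a$ to $b$ and others from $b$ to $a$. The outcome would be inefficient.

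Instead, give a student the label $1$ if she is in $G_a$ with second choice $b$, or in $G_b$ with second choice $y$ or $z$. Give the other pool members the label $0$. Read one more label from the report of a student outside the pools, and let $\sigma$ be the parity of the sum of all labels. Now \emph{reject a pool member exactly when the labels other than her own have an even sum}. Her second choice has no effect on whether she is rejected. But she is rejected exactly when her label equals $\sigma$, so the rejected students move as follows.
\begin{center}
\begin{tabular}{c|l|c}
state & moves, each by $2k$ students & order followed\\ \hline
$\sigma=1$ & $a\to b,\quad b\to y,\quad b\to z$ & $a,b,y,z$\\
$\sigma=0$ & $b\to a,\quad a\to y,\quad a\to z$ & $b,a,y,z$
\end{tabular}
\end{center}
In both states every school is exactly full and there is no trading cycle. Each rejected student justifiably envies fewer than $8k$ students. A student rejected without regard to priority would justifiably envy about $q/2$.

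The example relies on convenient demands and on an exactly even split of second choices. A single student could destroy the even split, and the mechanism must remain efficient and strategy-proof when she does. Removing these two assumptions is the work of the paper.

\section{Model}\label{sec:model}

There is a set $O$ of $m\ge2$ schools with $q$ seats each, and a set $I$ of $n=mq$ students. Student $i$ has a strict ranking $P_i$ of the schools, all of which are acceptable. School $a$ has a strict priority ranking $\succ_a$ of the students. A \textbf{matching} $\mu$ assigns $q$ students to each school. (Leaving a student unassigned would be inefficient.) It is \textbf{Pareto efficient} if no other matching is weakly better for all students and strictly better for one.

A \textbf{deterministic mechanism} maps each $(P,\succ)$ to a matching. It is efficient if all its outcomes are. It is \textbf{strategy-proof} if no student, at any profile, obtains a school she prefers by changing her report. A student's \textbf{choice} from a set of schools, or \textbf{menu}, is her favorite school in it. A mechanism is strategy-proof if each student receives her choice from a menu that does not depend on her own report.

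\begin{fact}\label{fact}
A matching is efficient if the schools can be ordered so that every school a student prefers to her own comes before her own.
\end{fact}

Indeed, a Pareto improvement would lower the sum over students of the position of their school, and this sum is the same for all matchings.

An \textbf{envy incidence} is an ordered pair $(i,j)$ with $\mu(j)\,P_i\,\mu(i)$. It is \textbf{justified} if $i\succ_{\mu(j)}j$. Let $\Env$ and $\JE$ count the envy incidences and the justified ones. Following Che and Tercieux (2026), we call $\E[\JE]/\E[\Env]$ the \textbf{incidence ratio}. In all expectations, preferences are independent and uniformly distributed. Priorities are arbitrary unless we say otherwise.

\medskip
$\square$ \textbf{RSD:} In a serial dictatorship the students, in a given order, take their choice among the schools with a free seat. RSD draws the order uniformly at random.

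\medskip
$\square$ \textbf{TTC:} In each round, every remaining student points to her choice among the schools with a free seat, and every such school points to its highest-priority remaining student. Each student on a cycle takes a seat at the school she points to and leaves.

\medskip
Throughout, $s=\sqrt q$ and $L=\log m$. For a vector $v\in\mathbb R^O$ we write $v(X)=\sum_{a\in X}v_a$, and $v^+$ and $v^-$ are its positive and negative parts.

\section{Acyclic Rejection Flows}\label{sec:flows}

Let $e\in\mathbb R^O$ have zero sum. We think of $e_a$ as the excess of first-choice demand over capacity at $a$. Label the schools so that $e_1\ge\dots\ge e_m$, and call this order $\pi_0$. In a random market the entries of $e/s$ resemble a standard normal sample, which suggests the following definition.

\begin{definition}
Let $S=\{a:e_a\ge s\}$ and $T=\{a:e_a\le-s\}$. The vector $e$ is \textbf{typical} if $|e_a|\le Ls$ for all $a$ and
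\[
e^+(S)\ge0.23\,ms,\qquad e^-(T)\ge0.23\,ms,\qquad e^+(O)\le0.41\,ms .
\]
\end{definition}

A \textbf{flow} assigns a number $f(a,b)\ge0$ to each ordered pair of distinct schools. It represents students who are rejected by their first choice $a$ and take their second choice $b$. Its divergence is $\dv f(a)=\sum_bf(a,b)-\sum_bf(b,a)$, so it clears the market if $\dv f=e$. A flow \textbf{follows} an order if $f(a,b)>0$ implies that $a$ comes before $b$.

Efficiency calls for a flow that follows some order. Strategy-proofness calls for the students rejected by $a$ to spread evenly over the other schools on average, since rejection cannot depend on a student's own second choice. Our first result says that the two requirements are compatible.

\begin{theorem}\label{thm:flows}
Let $m$ be sufficiently large and $e$ typical. There are $\nu\le m^2$ flows $f_j$, orders $\pi_j$ that end with school $m$, and positive weights $\omega_j$ summing to one, such that:
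\begin{enumerate}
\item[(a)] $f_j$ follows $\pi_j$ and $\dv f_j=e$;
\item[(b)] $\sum_j\omega_jf_j(a,b)=(e_a-e_m)/m$ for all $a\ne b$;
\item[(c)] every zero-sum $v$ with $\|v-e\|_1\le s/2$ is the divergence of a flow that follows both $\pi_0$ and $\pi_j$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:flows}. \end{proof}

The average flow in (b) is full of cycles, since it is typically positive in both directions between two schools. The proof removes them by sending large flows along long random paths in a few of the patterns. Part (c) lets us correct small errors and pass from $\pi_0$ to $\pi_j$.

\section{The Asymptotic Relevance of Priorities}\label{sec:main}

\begin{theorem}[Vanishing justified envy]\label{thm:main}
For every $\alpha>0$ there are constants $C\ge3$ and $m_0$ with the following property. Whenever $m\ge m_0$ and $q\ge m^C$, there is a deterministic, Pareto efficient and strategy-proof mechanism under which, for every priority profile,
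\[
\E[\JE]\le m^{-\alpha}q^{3/2}.
\]
\end{theorem}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

The next proposition provides the comparison.

\begin{proposition}\label{prop:bench}
\begin{enumerate}
\item[(a)] Under every mechanism, deterministic or random, $\E[\Env]\ge mq^{3/2}/7$.
\item[(b)] The incidence ratio of RSD is $1/2$.
\item[(c)] If priorities are independent and uniform, $m\to\infty$ and $m^3\le q\le\exp(m^{1/4})$, then the incidence ratio of TTC converges to $1/2$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:bench}. \end{proof}

Combining the two gives the answer to the question we began with.

\begin{corollary}
The mechanism of Theorem~\ref{thm:main} has incidence ratio at most $7m^{-1-\alpha}$. Its expected number of justified-envy incidences is at most $14m^{-1-\alpha}$ times that of RSD. With independent uniform priorities and $q\le\exp(m^{1/4})$, it is also $O(m^{-1-\alpha})$ times that of TTC.
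\end{corollary}

The mechanism has four parts. First, it holds back a small \emph{reserve} of students, each with very low priority at some school. The other students choose first and reveal the vector $e$.

Second, a modular sum of reports selects a \emph{state}, as in the example. In almost all states, the rejections among the reserve approximate one of the flows $f_j$. Part (b) of Theorem~\ref{thm:flows} makes this possible with menus that ignore each student's own report.

Third, small \emph{buffers} of students correct the remaining error, one school at a time. The mechanism reads only a coarse signal from a buffer member, which she cannot use to improve her assignment.

Fourth, the mechanism measures how far the reserve's reports are from uniform. As this discrepancy grows, it moves in small steps from the scheme above to a serial dictatorship. Each student's place in the transition is computed without her own report. The delicate moments are those at which two schools exchange positions in the order of Fact~\ref{fact}, and a second kind of buffer handles them.

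\section{Discussion}\label{sec:discussion}

\subsection{Small Capacities}

The buffers must be larger than the sampling error in the reserve and smaller than the gaps between the schools' excess demands. This is why we need $q\ge m^C$. We have not optimized $C$, and the proof gives a large value. Our argument says nothing about bounded capacities, and in particular about the single-seat market of the main theorem of Che and Tercieux (2026).

\subsection{Other Measures of Justified Envy}

We count incidences, which is the leading measure of Che and Tercieux (2026). A student rejected by our mechanism outranks very few of those admitted, but she may outrank some. We make no claim that the number of blocking student--school pairs, or the number of students with some justified envy, becomes negligible.

\subsection{Bossiness and Simplicity}

By changing her second choice, a student who keeps her own school can change the state, and with it the set of rejected students. The mechanism is also complicated, and its fairness guarantee is tailored to the uniform distribution. Its efficiency and strategy-proofness do not depend on that distribution. We offer it as a statement of what is possible and would not recommend it to a district.

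\section{Conclusion}

In large school choice markets with many seats per school, exact efficiency and exact strategy-proofness are compatible with a negligible incidence of justified envy, even where TTC does no better than a lottery. Any impossibility theorem covering these markets must therefore assume more, for instance non-bossiness or limited influence of one student on the others. It would be useful to know how far the capacity requirement can be lowered, and whether a simpler mechanism can secure part of the gain.

\section*{Appendix}
\appendix
\numberwithin{lemma}{section}

\section{Proof of Theorem~\ref{thm:flows}}\label{app:flows}

We measure $e$ and all flows in units of $s$.

\begin{lemma}\label{lem:route}
Let $W\subseteq O\setminus\{m\}$ have at most $m^{2/3}$ elements. Put $S'=S\setminus W$, $T'=T\setminus W$ and $Y=O\setminus(S'\cup T')$. Let $v$ have zero sum, with $\|v-e\|_\infty\le1/2$ and $\|v-e\|_1\le m^{2/3}$. Then there is a flow $g$ with $\dv g=v$ and entries at most $5(L+1)^2/m$, such that every pair with $g(a,b)>0$ lies in $S'\times Y$, $Y\times T'$ or $S'\times T'$ and satisfies $e_a-e_b\ge1/2$.
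\end{lemma}

\begin{proof}
The vector $v$ is positive on $S'$ and negative on $T'$. Removing $W$ and replacing $e$ by $v$ change the sums in the definition of typicality by at most $m^{2/3}(L+1)=o(m)$. Since $e^-(O)=e^+(O)$, for large $m$ we get
\[
V_+:=v^+(S')\ge0.22m,\qquad V_-:=v^-(T')\ge0.22m,\qquad v^-(Y)\le0.19m .
\]
Put $D=V_+-v^-(Y)>0$. As $v$ sums to zero, $D=V_--v^+(Y)$. For $a\in S'$, $y\in Y$ and $b\in T'$ set
\[
g(a,y)=\frac{v_av_y^-}{V_+},\qquad g(y,b)=\frac{v_y^+v_b^-}{V_-},\qquad g(a,b)=\frac{v_av_b^-D}{V_+V_-}.
\]
Summing shows that $\dv g=v$, and each entry is at most $(L+1)^2/(0.22m)$. If $g(a,y)>0$, then $v_y<0$, so $e_y<1/2$ while $e_a\ge1$. The other pairs are similar.
\end{proof}

Let $\bar f(a,b)=(e_a-e_m)/m$, which has divergence $e$. With $\delta_t=e_t-e_{t+1}$,
\begin{equation}\label{eq:split}
\bar f(a,b)=\frac{(e_a-e_b)^+}{m}+\sum_{t=2}^{m-1}\frac{\delta_t}{m}\,\mathbf 1\{a\le t,\ b\le t\}.
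\end{equation}

Fix $2\le t\le m-1$ and put $\ell=\min\{t,\lfloor m^{2/3}\rfloor\}$. Let $(w_1,\dots,w_\ell)$ be a uniformly random sequence of distinct schools in $\{1,\dots,t\}$, and let $W$ be its set of entries. Let $\phi$ be the flow that sends $\frac12\min\{k,\ell-k\}$ from $w_k$ to $w_{k+1}$ for each $k<\ell$. Its divergence vanishes outside $W$ and is at most $1/2$ in absolute value. Its total is $\Phi_t=\frac12\lfloor\ell^2/4\rfloor\ge\ell^2/9$. By symmetry, $\E\,\phi(a,b)=\Phi_t/(t(t-1))$ for distinct $a,b\le t$.

Apply Lemma~\ref{lem:route} with $v=e-\dv\phi$ to obtain $g$. The flow $\phi+g$ has divergence $e$. It follows the order that lists $S'$, then $Y$ with $W$ in path order, and then $T'$ in the order $\pi_0$. This order ends with $m$. Give this random flow the weight
\[
\omega^t=\frac{\delta_t\,t(t-1)}{m\,\Phi_t}\le36\,\delta_t\,m^{-1/3},
\]
where we used $t/\ell\le2m^{1/3}$. The total weight is $\omega\le72Lm^{-1/3}$, which is below $1/(10(L+1)^2)$ for large $m$.

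With these weights, the flows $\phi$ add up in expectation to the sum over $t$ in \eqref{eq:split}. The flows $g$ add up to a flow $\bar g$ that is supported on pairs with $e_a-e_b\ge1/2$ and has entries at most $5\omega(L+1)^2/m\le1/(2m)$. Hence
\[
f^0(a,b)=\frac1{1-\omega}\Big(\frac{(e_a-e_b)^+}{m}-\bar g(a,b)\Big)
\]
is nonnegative and follows $\pi_0$. Giving $f^0$ the weight $1-\omega$ expresses $\bar f$ as a convex combination of $f^0$ and the flows $\phi+g$. All the others have divergence $e$, as does $\bar f$, so $\dv f^0=e$. By Carath\'eodory's theorem, $m(m-1)+1\le m^2$ of these flows suffice. This proves (a) and (b).

For (c), apply Lemma~\ref{lem:route} to $v$ with the set $W$ belonging to $f_j$, taking $W=\emptyset$ for $f^0$. The resulting flow follows $\pi_j$ by the form of its support. It follows $\pi_0$ because $e_a>e_b$ on its support. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

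Throughout, $m$ is large and $\gamma=m^{-2\alpha-10}$. A quantity is \emph{polynomial} if it is at most $m^c$ for a constant $c$ that depends only on $\alpha$. The constant $C$ is chosen last. All arbitrary selections are made by a fixed rule.

\subsection{The Reserve}

Let $N=m\lceil m^{c_0}s\rceil$, where $c_0$ is fixed in Section~\ref{sub:schedule}. For each school $a$ in turn, let $I_a$ consist of the $N/m$ students with the lowest priority at $a$ among those not yet selected. Every member of $I_a$ is among the bottom $N$ at $a$. The union of these sets is the \textbf{reserve}, and the other students are \textbf{early}.

The early students choose first, by serial dictatorship in a fixed order. Let $d_a$ be the number of them who rank $a$ first, and put $e_a=d_a-(n-N)/m$. Call $e$ \textbf{good} if it is typical and any two of its entries differ by at least $\gamma s$. If $e$ is not good, the reserve continues the serial dictatorship in a fixed order.

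From now on $e$ is good. Then $c_a:=q-d_a=N/m-e_a>0$, so every early student has her first choice. It remains to assign the reserve to the remaining capacities $c$. Label the schools as in Section~\ref{sec:flows} and fix $(f_j,\pi_j,\omega_j)_{j\le\nu}$ from Theorem~\ref{thm:flows}. Write $z$ for school $m$ and $U_t=\{t,\dots,m\}$.

\subsection{Groups, Frames and Clearing}

The reserve will be partitioned into ordered lists called \textbf{groups}. Each group has an \emph{off menu}, an \emph{on menu}, and a \emph{signal} read from each member's report. There are four kinds: plain groups, hashed groups, and two kinds of \textbf{buffers}.
\begin{center}
\begin{tabular}{l|c|c|l}
kind & off & on & signal\\ \hline
plain or hashed & $O$ & $U$ & first and second choice, and choice from $U$\\
large buffer $D(U,a)$ & $\{z\}$ & $U$ & choice from $U$\\
small buffer $R(V,X)$ & $\{z\}$ & $V$ & whether the choice from $V\cup X$ is in $X$
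\end{tabular}
\end{center}
Here $a\in U$ and $X\cap V=\emptyset$. A signal takes at most $m^3$ values.

\paragraph{States.} The set of states is $\mathbb Z_K$, for a polynomial $K$ specified below. Each hashed group has a function $h$ from first and second choices to $\mathbb Z_K$, and we write $h_i$ for its value at the report of member $i$. Let $h_0\in\mathbb Z_K$ be a function of how one fixed early student ranks the schools below her first choice. Since $K\le(m-1)!$, we can make $h_0$ take each value with probability at most $2/K$, given her first choice. The \textbf{state} is
\[
\sigma=h_0+\sum_ih_i ,
\]
where the sum runs over the members of all hashed groups.

\paragraph{Frames.} A \textbf{frame} gives each group $G$ a \textbf{mass} $w\in[0,|G|]$ in each state. The mass of a hashed group is the same in all states. The $k$th member $i$ of a group is \textbf{on} if $k\le w$ and, in case the group is hashed, $h_i=\sigma$. Otherwise she is off. The condition $h_i=\sigma$ says that the other terms of $\sigma$ sum to zero. So in a given frame \emph{no student's menu depends on her own report}.

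The \textbf{nominal load} of a frame in state $\sigma$ is the expected number of reserve students who choose each school from their menus. In computing it we hold $\sigma$ fixed, draw reports uniformly, count a fractional mass fractionally, and count all members of small buffers at $z$. The \textbf{nominal excess} is the nominal load minus $c$. It is affine in the masses. If everybody had the menu $O$, the expected excess would be $e$.

\paragraph{Clearing.} A \textbf{regime} is an ordered partition of $O$ into blocks of one or two schools, with last block $\{z\}$. Suppose that each reserve student has been placed tentatively at her choice from her menu. The clearing procedure closes the schools other than $z$, block by block. Let $X$ be the set of open schools in the current block and $V$ the union of the later blocks.
\begin{itemize}
\item \emph{Demotion.} Suppose some $a\in X$ holds at least $c_a$ students, and take the first such $a$. Go through the members of $D(V\cup X,a)$ placed at $a$, starting from the end of the list. Delete $a$ from their menus and move them to their new choices, until $a$ is exactly full. Close $a$.
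\item \emph{Promotion.} Otherwise, go through the members of $R(V,X)$ whose choice from $V\cup X$ is in $X$, starting from the front of the list. Give them the menu $V\cup X$ and move them to their new choices, until a school in $X$ is exactly full. Close that school.
\end{itemize}

\subsection{The Schedule}\label{sub:schedule}

We now build a sequence of \textbf{key frames}, leading from a serial dictatorship to the desired scheme. Between consecutive key frames we interpolate all masses linearly, and we call the resulting segment a \textbf{piece}. Each piece has a regime for each state.

\paragraph{Configurations.} Let $\beta$ be an error bound, fixed below. A \textbf{configuration} lists the buffers that have full mass, the others having mass zero, and gives a target $x$ for the nominal excess. We specify $x_a$ for $a\ne z$, and $x_z$ makes the sum zero. In the \emph{standard configuration} of an order, $x_a=2\beta$ for every $a\ne z$. Its buffers are $D(U,a)$ for $a\ne z$, where $U$ consists of $a$ and the schools after it. The \emph{standard regime} lists the schools one by one in that order.

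A \textbf{swap} exchanges two adjacent schools $a,b\ne z$, with $a$ initially first. Let $V$ be the set of schools after them, $U=V\cup\{a,b\}$, and
\[
\mathcal B=\{D(U,a),\ D(U,b),\ R(V,\{a\}),\ R(V,\{b\}),\ R(V,\{a,b\})\}.
\]
The swap passes through nine configurations. The buffers and targets of the other schools stay standard, and those of $a$ and $b$ are as follows.
\begin{center}
\begin{tabular}{c|l|cc}
row & buffers & $x_a$ & $x_b$\\ \hline
0 & $D(U,a)$ and $D(V\cup\{b\},b)$ & $2\beta$ & $2\beta$\\
1 & $\mathcal B$ and $D(V\cup\{b\},b)$ & $2\beta$ & $2\beta$\\
2 & $\mathcal B$ and $D(V\cup\{b\},b)$ & $2\beta$ & $-4m\beta$\\
3 & $\mathcal B$ & $2\beta$ & $-4m\beta$\\
4 & $\mathcal B$ & $-4m\beta$ & $-4m\beta$
\end{tabular}
\end{center}
Rows 5, 6, 7, 8 are rows 3, 2, 1, 0 with $a$ and $b$ exchanged. The first three pieces use the standard regime of the old order, and the last three that of the new order. In the two pieces adjacent to row 4, $\{a,b\}$ is a single block.

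\paragraph{The sequence of key frames.} Put $K_0=\lceil m^7/\gamma\rceil$, $K_1=\lceil m^{\alpha+6}K_0\rceil$ and $\eta=1/K_1$. There are $K_0$ \textbf{dump states}. The other states are the pairs $(j,k)$ with $j\le\nu$ and $1\le k\le\lceil\omega_jK_1\rceil$. Thus $K_1\le K\le K_0+K_1+\nu$. For $r=0,\dots,K_1$ define the \textbf{intensities}
\[
\lambda^r_{j,k}=(1-\eta)\min\{1,(\omega_jr-k+1)^+\},\qquad\text{so that}\qquad\sum_k\lambda^r_{j,k}=(1-\eta)\,\omega_jr .
\]

At each key frame a state is either \textbf{serial} or \textbf{routed}. Initially all states are serial, with intensity zero and the standard configuration of $\pi_0$. Round $r=1,\dots,K_1$ proceeds as follows.
\begin{enumerate}
\item[(i)] Take each serial state $(j,k)$ with $\lambda^r_{j,k}>0$ in turn. One piece makes it routed. A sequence of at most $m^2$ swaps then carries its order from $\pi_0$ to $\pi_j$. We swap only pairs on which these two orders disagree, and the sequence depends only on $j$.
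\item[(ii)] One piece changes all intensities from $\lambda^{r-1}$ to $\lambda^r$.
\end{enumerate}
A state that is not in a swap has the standard configuration and regime of its current order. Dump states always remain serial.

At any key frame, at most $K_1$ states have the full intensity $1-\eta$. For each $j$, at most two routed states $(j,k)$ have a lower intensity. Hence the current intensities satisfy
\begin{equation}\label{eq:slack}
\sum_{\sigma\text{ routed}}(1-\lambda_\sigma)\le2\nu+1\le3m^2 .
\end{equation}

\paragraph{Masses at a key frame.} Let $\Lambda$ be the total number of buffer members. For a state $\sigma$ with target $x$, let $\xi_\sigma$ be the nominal load of the buffers, minus $\Lambda/m$ at each school, minus $x$. It has zero sum. We will choose the sizes so that
\begin{equation}\label{eq:small}
\|\xi_\sigma\|_1\le3\Lambda\le\eta\gamma s/4 .
\end{equation}
The other groups must cancel $e+\xi_\sigma$. We create new hashed groups for each key frame, and they have mass zero at all other key frames.

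\emph{Priority groups.} Let $\hat f_\sigma=\lambda_\sigma f_j$ for $\sigma=(j,k)$, and $\hat f_\sigma=0$ for dump states. By Theorem~\ref{thm:flows}(b), the sum $\sum_\sigma\hat f_\sigma(a,b)$ is a number $\kappa_a\le K_1Ls$ that does not depend on $b$. Fix $a$. For each $b\ne a$, cut $[0,\kappa_a)$ into consecutive intervals of lengths $\hat f_\sigma(a,b)$, one for each $\sigma$. The common refinement of these partitions has at most $Km$ cells.

A cell of length $y$ determines a state $\sigma(b)$ for each $b\ne a$. For this cell create a hashed group, drawn from $I_a$, with on menu $O\setminus\{a\}$ and mass $m(m-1)y$. Its function $h$ equals $\sigma(b)$ when the first two choices are $(a,b)$, and equals $0$ when the first choice is not $a$. In state $\sigma$, these groups nominally move $\hat f_\sigma(a,b)$ students from their first choice $a$ to their second choice $b$. Their other members have their first choice.

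\emph{Auxiliary groups.} Let $\sigma=(j,k)$ be routed. By \eqref{eq:small}, Theorem~\ref{thm:flows}(c) applies to $v=e+\xi_\sigma/(1-\lambda_\sigma)$. After scaling, it gives a flow $g_\sigma$ that follows $\pi_0$ and $\pi_j$, with
\[
\dv g_\sigma=(1-\lambda_\sigma)e+\xi_\sigma .
\]
A flow that follows an order has total at most $m$ times the $\ell_1$ norm of its divergence. Since $\|v\|_1\le ms$, the total of $g_\sigma$ is at most $(1-\lambda_\sigma)m^2s$.

For each pair with $g_\sigma(a,b)>0$ and each dump state $\tau$, create a hashed group with on menu $U_{a+1}$ and mass $m(m-1)g_\sigma(a,b)/K_0$. Its function $h$ equals $\sigma$ when the first two choices are $(a,b)$, and equals $\tau$ otherwise. As $b>a$, in state $\sigma$ these groups nominally move $g_\sigma(a,b)$ students from their first choice $a$ to their second choice $b$. Together with the priority groups they cancel $e+\xi_\sigma$.

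By \eqref{eq:slack}, the auxiliary groups attached to one dump state have total mass at most $3m^6s/K_0\le\gamma s/8$. They change its nominal excess by a vector of $\ell_1$ norm at most $\gamma s/4$.

\emph{Plain groups.} There is one plain group for each on menu $U_2,\dots,U_m$, with mass zero in routed states. In a serial state let $v$ be $e+\xi_\sigma$ plus the effect of the auxiliary groups. Then $v$ has zero sum and $\|v-e\|_1\le\gamma s/2$, so $v_1>\dots>v_m$. Give the group with menu $U_{t+1}$ the mass $(m-t)(v_t-v_{t+1})$. It changes the nominal excess at $a$ by $-(v_t-v_{t+1})(\mathbf 1\{a\le t\}-t/m)$. These changes sum to $-v_a$, as required. The total plain mass is at most $3mLs$.

The nominal excess thus equals its target in every state at every key frame. Along a piece it is the linear interpolation of the two targets.

\paragraph{Sizes.} The number $B$ of pieces is at most $K_1+K(1+8m^2)$. Each key frame creates at most $Km^2(1+K_0)$ hashed groups, and there are at most $m+5\nu m^2$ buffers. We put all unused reserve students into one more plain group, of mass zero. So the number of groups is at most a polynomial integer $\Gamma$ that does not depend on $N$ or $q$.

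Give each of the other plain and hashed groups a size equal to its largest mass, rounded up. Their total size is at most a polynomial times $s$. Fix $c_0$ so that $N/m$ exceeds this total by at least $s$. Finally put
\[
\Delta=\lceil N^{2/3}\rceil,\qquad\beta=8m^3\Gamma\Delta,
\]
and give each small buffer $11m^2\beta$ members and each large buffer $40m^3\beta$ members.

Every target has $\|x\|_1\le20m\beta\le\Lambda$, which gives the first inequality in \eqref{eq:small}. Also $\Lambda$ is at most a polynomial times $q^{1/3}$. For large $C$ we therefore have the second inequality in \eqref{eq:small}, as well as $N\le q$, $B\le\Delta$ and $2BN\le\Delta^2$. In particular all groups fit in the reserve, with the priority groups of $a$ inside $I_a$.

\subsection{The Mechanism}

Cut each piece into $\lfloor\Delta/B\rfloor$ equal steps. There are at most $\Delta$ steps in all, and each changes any mass by at most $2BN/\Delta\le\Delta$. Number the resulting frames backward, as follows. The frame $F_p$ is the last key frame for all integers $p\le\Delta$. The frames $F_{\Delta+1},F_{\Delta+2},\dots$ retrace the schedule one step at a time, and then stay at the first key frame. So $F_p$ is the first key frame for all $p\ge2\Delta$. For each $p$, fix a piece that contains both $F_{p-1}$ and $F_p$, using the first or last piece on the constant stretches.

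For a group, an integer $k$ and a signal value, compare the number of the first $k$ members who have that signal with its expectation under uniform reports. The \textbf{discrepancy} $\rho$ is the largest absolute difference, rounded up. It depends on the reserve's reports only through their signals, and one report changes it by at most one. Let $\rho_i$ be its minimum over all reports of student $i$, with the other reports fixed. Then $\rho_i\in\{\rho-1,\rho\}$, and $\rho_i$ does not depend on $P_i$.

At the first key frame, each student's menu is some $U_t$, whatever the state. Let $\theta$ order the reserve by increasing $t$. Among those with menu $U_t$, for $t<m$, it puts the members of $D(U_t,t)$ last, in list order. The mechanism is as follows.
\begin{itemize}
\item If $\rho\ge2\Delta+2$, run the serial dictatorship $\theta$.
\item If $\rho\le2\Delta+1$, give student $i$ her menu in frame $F_{\rho_i}$ and state $\sigma$, and place her tentatively at her choice. Then run the clearing procedure with the regime of state $\sigma$ in the piece fixed for $F_{\rho-1}$ and $F_\rho$.
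\end{itemize}

\begin{lemma}\label{lem:error}
Let $\rho\le2\Delta+1$, and count all members of small buffers at $z$. Then the tentative load of each school is within $\beta$ of its nominal load in frame $F_\rho$ and state $\sigma$.
\end{lemma}

\begin{proof}
Fix a school and a group other than a small buffer, and let $w$ be its mass in $F_\rho$. Suppose first that all members use $F_\rho$. Given $\sigma$, a member's choice is then determined by her signal and by whether she is among the first $\lfloor w\rfloor$. Each signal count is within $\rho$ of its expectation among those members, and within $2\rho$ among the rest. Rounding $w$ adds an error of at most one. Using $F_{\rho-1}$ instead changes the menus of at most $\Delta+1$ members. The error for the group is thus at most $3m^3(2\Delta+1)+\Delta+2\le8m^3\Delta$. There are at most $\Gamma$ groups.
\end{proof}

\begin{lemma}\label{lem:clear}
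If $\rho\le2\Delta+1$, the clearing procedure calls only on buffers whose members are all on, and it ends with every school exactly full.
\end{lemma}

\begin{proof}
Since $\rho\le\beta$, a large buffer $D(U,a)$ has at least $39m^2\beta$ members whose choice from $U$ is $a$. A small buffer $R(V,X)$ has at least $10m\beta$ members whose choice from $V\cup X$ is in $X$.

Call a school's current load minus its capacity its \emph{surplus}. At most three small buffers have members who are on. By Lemma~\ref{lem:error}, the positive surpluses of the schools other than $z$ initially sum to at most $3m\beta+33m^2\beta\le36m^2\beta$. Neither a demotion nor a promotion increases this sum. So a large buffer that is fully on always suffices. A school other than $z$ never lacks more than $5m\beta$ students, so a small buffer that is fully on also suffices.

Consider a school other than $z$ whose target is $2\beta$ throughout the piece. Its initial surplus is at least $\beta$ without counting members of small buffers. Only such members can leave it before its turn. It is therefore closed by demotion, using its standard buffer. This covers all schools except the pair $a,b$ of a swap in progress in state $\sigma$.

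By symmetry, consider the first four pieces of that swap. Members of small buffers start in $V$, so they do not contribute to the initial loads outside $V$.
\begin{itemize}
\item Between rows 0 and 1, both $a$ and $b$ are closed by demotion.
\item Between rows 1 and 2, $a$ is closed by demotion. Then $b$ needs $D(V\cup\{b\},b)$ or $R(V,\{b\})$, and both are fully on.
\item Between rows 2 and 4, the initial surplus of $b$ is at most $-4m\beta+\beta$. Demotions bring to $b$ at most the initial positive surplus of the other schools outside $V$, which is at most $3m\beta$. So $b$ has a free seat until a promotion fills it. Between rows 2 and 3 the procedure thus uses $D(U,a)$ and then $R(V,\{b\})$. Between rows 3 and 4 it either does the same, or uses $R(V,\{a,b\})$ followed by one of $R(V,\{a\})$ and $R(V,\{b\})$.
\end{itemize}
In each case the buffers used have full mass at both ends of the piece. Students move only between open schools or to and from $z$, so closed schools remain exactly full. Finally, $z$ is exactly full because $\sum_ac_a=N$.
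\end{proof}

\begin{lemma}
The mechanism is Pareto efficient.
\end{lemma}

\begin{proof}
Whenever it runs a serial dictatorship, the outcome is efficient. In the remaining case the early students have their first choices. We apply Fact~\ref{fact} to the order in which the schools close, with $z$ last. A student whose final menu is a final segment of this order satisfies the condition of Fact~\ref{fact}.

Off menus are final segments. So are the on menus of the buffers with positive mass, by the definition of the configurations and regimes. A menu produced by demotion or promotion is the set of schools not yet closed at some moment, so it is a final segment too. Plain groups have positive mass only in pieces where the order of $\sigma$ is $\pi_0$, and then every $U_t$ is a final segment. The same applies to auxiliary groups when $\sigma$ is a dump state.

Any other student who misses her first choice $a$ has her second choice $b$. Moreover, $\hat f_\sigma(a,b)>0$ or $g_\sigma(a,b)>0$ at an end of the piece, where $\sigma=(j,k)$. In the first case the order is $\pi_j$ throughout the piece, and $f_j$ follows it. In the second case $a$ precedes $b$ in both $\pi_0$ and $\pi_j$. The pair is then never swapped, so $a$ precedes $b$ in every intermediate order. In both cases $a$ closes before $b$.
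\end{proof}

\begin{lemma}
The mechanism is strategy-proof.
\end{lemma}

\begin{proof}
An early student always chooses from the seats left by her predecessors. Fix the early reports. If $e$ is not good, there is nothing more to prove.

We first show that the outcome at $\rho=2\Delta+1$ is the serial dictatorship $\theta$. Here everybody uses the first key frame, and the regime is that of $\pi_0$. A student with initial menu $U_t$ can envy a school $a<t$. All holders of that school had an initial menu $U_{t'}$ with $t'\le a$, so they precede her in $\theta$. She can also envy school $t$, but only if she was demoted. Its holders again precede her, because her buffer comes last among those with menu $U_t$ and demotion starts from the end of the list. So nobody envies a later student and all seats are filled. By induction along $\theta$, the outcome is that of the serial dictatorship.

Now fix a reserve student $i$ and all other reports. As her report varies, $\rho$ takes at most two consecutive values. If one of them is at least $2\Delta+2$, the outcome is the serial dictatorship $\theta$ for all her reports, and she cannot gain.

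Otherwise she receives an initial menu $M$ that does not depend on her report. Unless she is on and belongs to a buffer, she keeps her choice from $M$. So suppose she is such a buffer member. She may then end with a second menu $M'$. In $D(U,a)$ we have $M'=U\setminus\{a\}$, and in $R(V,X)$ we have $M'=V\cup X$. Call a report \emph{sensitive} if its choices from $M$ and $M'$ differ.

All sensitive reports give the same signal. They therefore give the same $\rho$, the same $\rho_{i'}$ for every $i'$, the same state, the same regime, and the same tentative placement of all other students. In $D(U,a)$ they also place $i$ at the same school $a$. In $R(V,X)$ they place her somewhere in $V$. But that buffer is called only when $V$ is the union of the later blocks, and up to the end of that call the procedure has inspected only schools outside $V$.

Hence either all sensitive reports lead to $M'$ or all lead to $M$. For the other reports the two menus give the same choice. She thus receives her choice from one fixed menu, whatever she reports.
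\end{proof}

\subsection{Justified Envy}

\paragraph{When $e$ is not good.} This event has probability $O(m^2\gamma)$, for the following three reasons.

First, Bernstein's inequality gives $\max_a|e_a|\le Ls$ except with probability $2m\exp(-L^2/3)$.

Second, truncate each $e_a/s$ to $[-L,L]$. After truncation, each of the three sums in the definition of typicality is a sum of bounded functions of the $d_a$, all monotone in the same direction. Multinomial counts are negatively associated, and Hoeffding's inequality holds for such sums (Dubhashi and Ranjan, 1998). The variance of $e_a/s$ tends to one. By the central limit theorem, the mean of a summand therefore tends to $\E[Z\mathbf 1\{Z\ge1\}]=0.241\ldots$ in the first two sums and to $\E[Z^+]=0.398\ldots$ in the third, where $Z$ is standard normal. So the three inequalities fail with probability $\exp(-\Omega(m/L^2))$.

Third, given $d_a+d_b=k$, the difference $d_a-d_b$ is a simple random walk at time $k$, whose atoms are at most $k^{-1/2}$. We have $k\ge q$ except with probability $\exp(-\Omega(q))$. Hence $|e_a-e_b|<\gamma s$ with probability $O(\gamma)$.

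When $e$ is not good, the outcome is a serial dictatorship in a fixed order. Let $Q$ be the number of students who miss their first choice under that serial dictatorship. If $Q>t$, some school is the first choice of more than $q$ of the first $n-t$ students. By Bernstein's inequality this has probability at most $m\exp(-t^2/(3m^2q))$. So $\E[Q^2]=O(m^3q)$. Since $\JE\le nQ$, the Cauchy--Schwarz inequality bounds the contribution of this case to $\E[\JE]$ by
\[
O\big(n\sqrt{m^3q}\,\sqrt{m^2\gamma}\big)=O\big(m^{-\alpha-3/2}q^{3/2}\big).
\]

\paragraph{When $e$ is good.} The groups depend only on the early reports and the priorities. Given these, the reserve's reports are independent and uniform. By Hoeffding's inequality,
\[
\Pr\{\rho>\Delta\}\le2\Gamma Nm^3\exp(-2\Delta^2/N)\le n^{-2}.
\]
Since $\JE\le n^2$, this event contributes at most one.

If $\rho\le\Delta$, everybody uses the last key frame. A member of a priority group for $a$ can envy only students at $a$, where she is among the bottom $N$. These groups therefore account for at most $N^2$ justified incidences. Any other student accounts for at most $n$, and only if she misses her first choice. Apart from the $\Lambda$ buffer members, such students are on and belong to auxiliary or plain groups.

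In a state of full intensity, their number is at most the total of $g_\sigma$ plus $\Gamma\Delta$, hence at most $\eta m^2s+\beta$. In any other state it is at most $m^2s+\beta$, by our bounds on $g_\sigma$ and on the plain and auxiliary masses. At the last key frame there are at most $K_0+\nu$ such other states. By the choice of $h_0$, their total probability is at most $2(K_0+\nu)/K\le4m^{-\alpha-6}$. The contribution of this case is thus at most
\[
1+N^2+n\big(\Lambda+\beta+\eta m^2s+4m^{-\alpha-4}s\big).
\]
The first terms, $1+N^2+n(\Lambda+\beta)$, are at most a polynomial times $q^{4/3}$. The last two are $O(m^{-\alpha-3}q^{3/2})$. For large $C$ and $m$, the two cases together give $\E[\JE]\le m^{-\alpha}q^{3/2}$. \qed

\section{Proof of Proposition~\ref{prop:bench}}\label{app:bench}

\paragraph{Part (a).} Let $Z_a$ be the number of students who rank $a$ first, minus $q$. At least $Z_a^+$ students envy all $q$ holders of $a$. The variable $Z_a$ is a centered binomial with variance $v\ge q/2$ and fourth moment at most $3v^2+v\le5v^2$. By H\"older's inequality, $\E|Z_a|\ge\sqrt{v/5}$. So $\E[Z_a^+]=\frac12\E|Z_a|\ge\sqrt q/7$.

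\paragraph{Part (b).} RSD ignores priorities and treats students symmetrically. For any $a$, the probability that $i$ envies $j$ and $j$ holds $a$ is therefore symmetric in $i$ and $j$. Exactly one of the two has the higher priority at $a$.

\paragraph{Part (c).} We adapt the exchange argument of Che and Tercieux (2026). Let $p_a$ be the priority rank of the student to whom $a$ points in the last round in which it has a free seat. School $a$ never points to anyone ranked below $p_a$. A student who envies the holders of $a$ remains after that round, so she is ranked below $p_a$.

Call a holder of $a$ \emph{protected} if her rank at $a$ is $p_a$ or better. Envy toward her is never justified. If $i$ envies an unprotected holder $j$, then exchanging $i$ and $j$ in $\succ_a$ leaves the run of TTC unchanged and reverses their priority. Hence
\[
\E[\JE]=\tfrac12\,\E\Big[\Env-\sum_aX_aY_a\Big],
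\]
where $X_a$ counts the students who prefer $a$ to their school and $Y_a$ counts its protected holders. By part (a), it suffices to show that $\E\sum_aX_aY_a=o(mq^{3/2})$. Put $\varepsilon=m^{-1/4}$ and $x=\lceil5\sqrt{q\log n}\,\rceil$. Each of the following three statements fails with probability $O(n^{-3})$.

\emph{1. $X_a\le2x$ for all $a$.} We use deferred decisions, as in Knuth (1996). Generate each student's preferences by independent uniform draws of schools. She makes a new draw only at the start, or when her current school has no free seat. List all draws in the order they are made, and extend the list to an infinite independent sequence. School $a$ is drawn at least $q+X_a$ times during the run. A school that has a free seat in the last round is drawn exactly $q$ times, because everybody who draws it receives it. By Chernoff's bound, except with probability $2mn^{-4}$, every school appears more than $q$ and fewer than $q+2x$ times among the first $m(q+x)$ draws. The run then ends within these draws, and the claim follows.

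\emph{2. For each $a$, at most $2\varepsilon q$ of its top $\varepsilon n$ students rank $a$ first.} This is Chernoff's bound.

\emph{3. For every set of $m$ students, fewer than $\varepsilon m$ schools have none of them among their top $\varepsilon n$.} For one set and one school, the probability is at most $\exp(-\varepsilon m/2)$. Priorities are independent across schools, so a union bound gives $n^m2^m\exp(-\varepsilon^2m^2/2)\le\exp(-m)$.

Assume all three statements. Among the schools with $X_a\ge m$, take one that fills last, and pick $m$ students who envy its holders. They remain in the market until all these schools have filled. By statement 3, all but $\varepsilon m$ of these schools have $p_a\le\varepsilon n$. By statement 1, at most $2mx$ students miss their first choice. So by statement 2, $p_a\le\varepsilon n$ implies $Y_a\le2\varepsilon q+2mx$. Using $Y_a\le q$ for the other schools,
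\[
\sum_aX_aY_a\le m^2q+2\varepsilon mxq+2mx(2\varepsilon q+2mx).
\]
Since $\log n\le2m^{1/4}$ and $q\ge m^3$, this is $O(m^{-1/8})\,mq^{3/2}$. The exceptional events contribute $O(1/n)$. \qed

\end{document}
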